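# Truthful Data Sharing Under Unequal Costs: A Short Proof of Incentive Compatibility and Efficiency

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clinton, Chen, Zhu and Kandasamy (2025) designed a mechanism through which $m$ strategic agents with different sampling costs share data to estimate a Gaussian mean vector. Their main theorem asserts that the mechanism is Nash incentive compatible, individually rational, and within a factor $\sqrt m$ of the best individually rational outcome. Under a favorable condition, it is also within a factor 8. We give a short, self-contained proof for the same mechanism, strategy space and constants. One identity between an agent's risk and its derivative replaces the error-function estimates and long algebra of the original proof. One clause needs correcting: when the favorable condition holds and $m<64$, the original argument does not give the factor $\sqrt m$, and we show that this bound is false at $m=2$. A one-line change to the mechanism makes the entire statement true for every $m$.

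## 1 Introduction

Organizations that need the same data often pay very different prices to collect it, so all can gain by dividing the work and sharing the results. A participant, however, can save her costs by submitting invented data. The mechanism CBL (Corrupt Based on Leverage) of Clinton et al. (2025) deters this without payments. It compares each submission with the other agents' data, and the larger the discrepancy, the more noise it adds to what the agent gets back.

**Analytical challenges.** The noise must be *(i)* strong enough that every agent collects her share and reports it honestly, and *(ii)* weak enough that honest agents still receive good estimates. The original analysis reconciles these through closed forms involving the complementary error function, supported by an appendix of fourteen technical lemmas. We show that (ii) follows almost immediately from the first-order condition for (i).

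### 1.1 Summary of Contributions

**1. One identity for efficiency.** Let $R(t)$ be an honest agent's risk on one coordinate when she collects $t$ unit-variance samples at cost $c$ each. Suppose she is asked for $a$ samples out of a total of $T$. At every noise level $\alpha$,
$$R(a)+2aR'(a)=(T-2a)\,\mathbb E\big[(T+4\alpha^2\xi^2)^{-2}\big]\le \frac1T,\qquad \xi\sim\mathcal N(0,1).$$
The mechanism tunes $\alpha$ so that $R'(a)=-c$. Her risk plus cost is therefore at most $1/T+3ca$, which gives the factor 8. The existence of $\alpha$ follows from monotonicity and Jensen's inequality.

**2. A shorter equilibrium argument.** A Gaussian prior of precision $\varepsilon$ is worth at most $\varepsilon$ free samples to a deviating agent. This rules out changes to the sample size, the submission and the estimator together, in both branches of the mechanism.

**3. A correction for few agents.** In §5 we refute the $\sqrt m$ clause of the original statement at $m=2$. Theorem 1 includes a repair.

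### 1.2 Related Work

**Collaborative mean estimation.** The model, mechanism and theorem are due to Clinton et al. (2025). They build on Chen et al. (2023), who introduced the corruption rule for equal costs. From these papers we keep the outline of the equilibrium argument: reveal extra data to the deviator, use Gaussian priors, compute the honest risk by independence, and finish by convexity. The inequalities in Lemma 1 and the comparison used for the fallback branch come from Clinton et al. and are reproved here. The two expectations in (9) also occur in their calculations, where each is integrated in closed form. The new step is to subtract one from the other without evaluating either. We know of no other proof of their theorem.

**Statistical tools.** Proving minimaxity by a limit of priors, and reading a conjugate prior as extra observations, are standard (Lehmann and Casella, 1998). In place of the rearrangement inequality used in the earlier proofs, we use the fact that a centered interval has the most Gaussian mass. This is the elementary one-dimensional case of Anderson (1955).

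**Other incentives for data sharing.** Scoring a report against those of peers appears in Miller et al. (2005) and Cai et al. (2015). Recent work treats marketplaces with payments (Chen et al., 2025), non-Gaussian data (Clinton, Zeng et al., 2025) and one-for-one exchange (Hakim et al., 2026). These papers analyze different mechanisms.

## 2 Description of the Environment

**Preliminaries.** Each of $m$ agents wants to estimate an unknown $\mu\in\mathbb R^d$. A sample from $\mathcal N(\mu_k,\sigma^2)$ costs agent $i$ a known amount $c_{ik}\in(0,\infty]$. For each $k$, some agent's cost is finite. Dividing the data by $\sigma$ and the costs by $\sigma^2$ only rescales the problem, so we take $\sigma=1$. We set $\infty\cdot0=0$ and $1/0=\infty$. The mean of a dataset $S$ is $\bar S$, taken to be $0$ if $S$ is empty.

**Mechanisms and strategies.** A pure strategy for agent $i$ has three parts. She chooses sample sizes $r_{i1},\dots,r_{id}$ and collects data $X_i$. She submits $Y_i=f_i(X_i)$, which consists of a dataset $Y_{ik}$ for each coordinate. The mechanism returns information $I_i$ computed from all submissions, and she outputs an estimate $h_i(X_i,Y_i,I_i)$. The maps $f_i,h_i$ are arbitrary measurable functions and may mix coordinates. A mixed strategy selects a pure one using an independent random seed.

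**Penalties.** Under a mechanism $M$ and a strategy profile $s$, the individual and social penalties are
$$p_i(M,s)=\sup_{\mu\in\mathbb R^d}\mathbb E\Big[\|h_i(X_i,Y_i,I_i)-\mu\|_2^2+\sum_kc_{ik}r_{ik}\Big],\qquad P(M,s)=\sum_ip_i(M,s).\tag{1}$$

**Sample sizes.** As in the earlier papers, rounding is ignored. The proofs hold under either reading of this convention. One may assume that the prescribed sizes are integers. Alternatively, a sample of real size $t$ is a Brownian path with drift $\mu_k$ and duration $t$, with subintervals as subsamples and Brownian added noise. In both cases the sample mean is sufficient and has law $\mathcal N(\mu_k,1/t)$.

## 3 Problem Definition

### 3.1 A Baseline for Individual Rationality

An agent working alone does best by collecting $\nu_{ik}=1/\sqrt{c_{ik}}$ samples of each coordinate and using sample means (§A). Her penalty is then $p_i^{\rm ind}=2\sum_k\sqrt{c_{ik}}$.

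### 3.2 A Baseline for Efficiency

For $n\in[0,\infty)^{m\times d}$, put $N_k=\sum_jn_{jk}$ and
$$q_{ik}(n)=\frac1{N_k}+c_{ik}n_{ik},\qquad q_i(n)=\sum_kq_{ik}(n),\qquad Q(n)=\sum_iq_i(n).\tag{2}$$
These are the penalties when agents collect according to $n$ and pool their data honestly. Call $n$ a *scheme* if $Q(n)<\infty$. Let $n^{\rm OPT}$ minimize $Q$ subject to $q_i(n)\le p_i^{\rm ind}$ for all $i$. It is a scheme, because $n=\nu$ is feasible and has finite value.

Let $\mathrm{OPT}$ be the infimum of $P(M,s)$ over all mechanisms and mixed profiles satisfying $p_i(M,s)\le p_i^{\rm ind}$ for all $i$.

**Fact 1.** $\ \mathrm{OPT}\ge Q(n^{\rm OPT})\ge2\sqrt m\sum_k\min_j\sqrt{c_{jk}}$.

The proof is in §A.

### 3.3 Desiderata

A mechanism $M$ with a recommended profile $s^\star$ is:

1. *Nash incentive compatible (NIC)* if no agent can lower her penalty by a unilateral, possibly mixed, deviation from $s^\star$;
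2. *individually rational (IR)* if $p_i(M,s^\star)\le p_i^{\rm ind}$ for all $i$;
3. *$\rho$-efficient* if $P(M,s^\star)\le\rho\cdot\mathrm{OPT}$.

## 4 Mechanism and Theoretical Results

CBL takes a scheme $n$ as input and tests the favorable condition
$$q_{ik}(n)\le2\sqrt{c_{ik}}\qquad\text{for all }i,k.\tag{3}$$

**Dividing the work.** If (3) holds, CBL takes the *leverage branch*. Starting from $\tilde n=n$ and $V_k=\varnothing$, it does the following for each $k$.

1. While some $i\notin V_k$ has $2\sqrt{c_{ik}}\le4q_{ik}(\tilde n)$, add $i$ to $V_k$ and set $\tilde n_{ik}=\nu_{ik}$.
2. Set $T_k=\sum_j\tilde n_{jk}$.
3. Set $n^\star_{ik}=\max\{n_{ik},\nu_{ik}^2/T_k\}$ if $i\notin V_k$ and $n_{ik}>0$. Otherwise set $n^\star_{ik}=\tilde n_{ik}$.

If (3) fails, CBL takes the *fallback branch*. Here $V_k=\arg\min_jc_{jk}$, and $n^\star_{ik}$ equals $\nu_{ik}$ for $i\in V_k$ and $0$ otherwise.

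**Returning estimates.** Let $Y_{-i,k}$ be the pooled submissions of the agents other than $i$ for coordinate $k$. When discussing a single pair $(i,k)$, we abbreviate $c_{ik},\nu_{ik},T_k,N_k$ to $c,\nu,T,N$. There are three kinds of pair.

- *Solo* ($i\in V_k$). Return $I_{ik}=\bar Y_{ik}$.
- *Free* ($i\notin V_k$ and $n^\star_{ik}=0$). Return $I_{ik}=\bar Y_{-i,k}$.
- *Checked* (all other pairs). Put $a=n^\star_{ik}$ and $D=T-2a$. Draw disjoint random subsets $Z,W$ of $Y_{-i,k}$ of sizes $a$ and $D$, and set $\eta^2=\alpha^2(\bar Y_{ik}-\bar Z)^2$. Form $Z'$ by adding independent $\mathcal N(0,\eta^2)$ noise to each point of $W$. Return the weighted average of the points of $Y_{ik}$, $Z$ and $Z'$, with respective weights $1$, $1$ and $1/(1+\eta^2)$ per point.

The coefficient $\alpha$ is the smallest zero above $\sqrt a$ of the function $G$ in §B. Checked pairs occur only in the leverage branch, and every pair with infinite cost is free. If the others submit too few points, the output may be arbitrary. This never happens when they follow the recommendation below.

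In the printed algorithm of Clinton et al., each sum in the numerator of the weighted average is also divided by the size of its set, so the weights do not sum to one. We read this as a misprint. The estimator above is the one whose risk their proof computes.

**Recommended strategies.** Under $s^\star$, agent $i$ collects $n^\star_{ik}$ samples of each coordinate, submits them unchanged, and outputs $I_i$.

**Theorem 1.** *For any costs as in §2, run CBL with $n=n^{\rm OPT}$.*

1. *$(\mathrm{CBL},s^\star)$ is NIC and IR.*
2. *If (3) holds, it is 8-efficient.*
3. *If (3) fails or $m\ge64$, it is $\sqrt m$-efficient.*

*If CBL is changed to take the fallback branch also whenever $m<64$, then for every $m$ it is NIC, IR and $\sqrt m$-efficient, and it is 8-efficient whenever (3) holds.*

**Relation to the original statement.** Clinton et al. assert parts 1–3, with no proviso in part 3. When (3) holds, their proof gives only the factor 8, which implies the factor $\sqrt m$ just for $m\ge64$. Parts 1–3 thus cover everything their argument supports, and the last sentence gives all the stated guarantees for every $m$. The proof is in §C.

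## 5 A Counterexample for Two Agents

For the unchanged mechanism, the proviso in part 3 cannot simply be dropped.

**Proposition 1.** *Let $m=2$ and $d=1$, with costs $1/400$ and $1/225$. Then CBL with $n=n^{\rm OPT}$ has $P(\mathrm{CBL},s^\star)=\frac{21}{13}\mathrm{OPT}>\sqrt2\,\mathrm{OPT}$.*

The proof is in §D. All sample sizes in this example are integers, so the failure is not an effect of rounding.

## 6 Fairness

A designer may prefer a fairer scheme than $n^{\rm OPT}$, such as a bargaining solution. Our argument treats each agent separately, so it also proves the fairness guarantee of Clinton et al.

**Theorem 2.** *Run CBL with any scheme $n$. Then $(\mathrm{CBL},s^\star)$ is NIC and IR. If (3) holds, then $p_i(\mathrm{CBL},s^\star)\le8q_i(n)$ for every agent $i$.*

## 7 Conclusion

The first-order condition that makes an agent collect her share also limits the harm that corruption does to her. Her risk exceeds $1/T$ by at most twice her collection cost. Together with a Gaussian posterior calculation, this accounts for the guarantees of CBL.

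## A Proof of Fact 1

Here and in §C, $\pi_\varepsilon$ is the prior under which the $\mu_k$ are independent $\mathcal N(0,1/\varepsilon)$ variables. The supremum in (1) is at least the average under $\pi_\varepsilon$. Under this prior, every estimator's mean squared error is at least the expected posterior variance. Each independent Gaussian observation of variance $v$ adds $1/v$ to the posterior precision.

Take any $(M,s)$ with finite social penalty, and let $\hat n_{ik}=\mathbb E\,r_{ik}$. Even given every agent's seed and samples, $\mu_k$ has posterior variance $1/(\varepsilon+\sum_jr_{jk})$. Applying Jensen's inequality and letting $\varepsilon\to0$ gives $p_i(M,s)\ge q_i(\hat n)$. For a lone agent this justifies §3.1, since $1/t+ct\ge2\sqrt c$.

If $(M,s)$ is IR, then $\hat n$ is therefore feasible, and $P(M,s)\ge Q(\hat n)\ge Q(n^{\rm OPT})$. Finally, every scheme satisfies
$$Q(n)\ge\sum_k\Big(\frac m{N_k}+N_k\min_jc_{jk}\Big)\ge2\sqrt m\sum_k\min_j\sqrt{c_{jk}}.\qquad\square$$

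## B Definition of $G$

Fix a checked pair. Lemma 1 below shows that $D>0$. Clinton et al. define
$$G(\alpha)=\frac{4\alpha}{\sqrt T}\Big(\frac{4\alpha^2T}{Da}-1-\frac{16c\alpha^2Ta}{D}\Big)-\sqrt{2\pi}\Big(\frac{4\alpha^2}{T}\Big(\frac Ta+1\Big)-1\Big)e^{T/(8\alpha^2)}\operatorname{erfc}\sqrt{\frac T{8\alpha^2}}.$$
We work instead with
$$g(\alpha)=\frac1{4a^2}\,\mathbb E\Big[1-\frac DU-\frac{2aD}{U^2}\Big],\qquad U=T+4\alpha^2\xi^2,\quad\xi\sim\mathcal N(0,1).\tag{4}$$
The error function is needed only to confirm that the two descriptions give the same mechanism, namely that for $\alpha>0$,
$$G(\alpha)=0\iff g(\alpha)=c.\tag{5}$$

Put $\lambda=T/(4\alpha^2)$. The standard integral $\operatorname{erfc}x=\frac2\pi e^{-x^2}\int_0^\infty\frac{e^{-x^2u^2}}{1+u^2}\,du$ for $x>0$ (DLMF 7.7.1), followed by differentiation in $\lambda$, gives
$$J:=\mathbb E\frac1{\lambda+\xi^2}=\sqrt{\frac\pi{2\lambda}}\,e^{\lambda/2}\operatorname{erfc}\sqrt{\frac\lambda2},\qquad\mathbb E\frac1{(\lambda+\xi^2)^2}=\frac{1+(1-\lambda)J}{2\lambda}.$$
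Write $B=1+(T/a+1-\lambda)J$. Since $U=(T/\lambda)(\lambda+\xi^2)$, substitution yields
$$4a^2g=1-\frac{aD\lambda}{T^2}B,\qquad G=\frac2{\sqrt\lambda}\Big(\frac{T^2(1-4a^2c)}{aD\lambda}-B\Big)=\frac{8aT^2}{D\lambda^{3/2}}\,(g-c).$$
This proves (5).

## C Proof of Theorems 1 and 2

Let $n$ be any scheme. Nothing we prove about the fallback branch uses the failure of (3).

### C.1 The mechanism is well defined

**Lemma 1.** *In the leverage branch, the following hold.*

*(a) $T\ge N/2$, and every solo pair satisfies $2\sqrt c\le8q_{ik}(n)$.*

*(b) Every other pair satisfies $T>2\nu$ and $\sum_{j\ne i}n^\star_{jk}\ge T-n^\star_{ik}$.*

*(c) Every checked pair satisfies $D>0$ and*
$$\frac1{aT}\le c<\frac1{4a^2}.\tag{6}$$

*Proof.* (a) Condition (3) gives $n_{jk}\le2\nu_{jk}$ for all $j$. Hence $\tilde n\ge n/2$ entrywise throughout the loop. Just before $i$ enters $V_k$, her own entry is still $n_{ik}$, so $2\sqrt c\le4q_{ik}(\tilde n)\le8q_{ik}(n)$.

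(b) The second inequality holds because $n^\star\ge\tilde n$. If $c=\infty$, then $\nu=0<T$. Otherwise, termination of the loop gives $1/T+cn_{ik}<\sqrt c/2$, so $T>2\nu$ and $n_{ik}<\nu/2$.

(c) By these two inequalities, $a=\max\{n_{ik},\nu^2/T\}$ satisfies $\nu^2/T\le a<\nu/2<T/4$. Now use $c=1/\nu^2$. $\square$

In particular, the others collect the $a+D=T-a$ points that a checked pair requires.

**Lemma 2.** *For a checked pair, $g(\alpha)=c$ has exactly one positive solution, and this solution exceeds $\sqrt a$.*

*Proof.* By (4) and bounded convergence, $g$ is continuous and strictly increasing, with limit $1/(4a^2)>c$. At $\alpha=\sqrt a$ we have $\mathbb EU=T+4a$. The function $1/u+2a/u^2$ is convex for $u>0$, so Jensen's inequality and (6) give
$$g(\sqrt a)\le\frac1{4a^2}\Big(1-\frac{(T-2a)(T+6a)}{(T+4a)^2}\Big)=\frac{T+7a}{a(T+4a)^2}<\frac1{aT}\le c.\qquad\square$$

By (5), this solution is the coefficient used by CBL.

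### C.2 CBL is Nash incentive compatible

Fix agent $i$ and let the others follow $s^\star$. We assign each pair a *risk curve* $R=R_{ik}$. For a solo pair, $R(t)=1/t$. For a free pair, $R(t)=1/(t+z)$, where $z=\sum_{j\ne i}n^\star_{jk}>0$. For a checked pair,
$$R(t)=\mathbb E\frac1{\Pi(t)},\qquad\Pi(t)=t+a+\frac D{1+\alpha^2(1/t+1/a)\xi^2}.\tag{7}$$

**Lemma 3.** *(a) If agent $i$ follows $s_i^\star$, her mean squared error on coordinate $k$ is $R_{ik}(n^\star_{ik})$ for every $\mu$.*

*(b) Under $\pi_\varepsilon$, any pure strategy with sample sizes $r_{ik}$ has mean squared error at least $R_{ik}(r_{ik}+\varepsilon)$ on coordinate $k$.*

*Proof.* (a) Solo and free pairs receive plain sample means. For a checked pair, $\bar X_{ik}$ and $\bar Z$ are independent $\mathcal N(\mu_k,1/a)$ variables, so their average is independent of their difference. Condition on the difference, which fixes $\eta$. The average and $\bar Z'$ are then independent and unbiased, with precisions $2a$ and $D/(1+\eta^2)$. The mechanism weights them by these precisions, so the conditional error is $1/\big(2a+D/(1+\eta^2)\big)$. Since $\eta^2$ has the law of $\alpha^2(2/a)\xi^2$, its expectation is $R(a)$.

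(b) Reveal $Y_{-i,k}$ to the agent for each free pair, and $(Z,Z')$ for each checked pair. She can compute $I_i$ from these and $X_i$, so it suffices to bound the expected posterior variance given this information.

Condition on all of $X_i$. This fixes her whole submission, and the coordinates, each with its revealed data, remain independent. At this stage $\mu_k$ is Gaussian with precision $t=r_{ik}+\varepsilon$. The final posterior variance is thus $1/t$ for a solo pair and $1/(t+z)$ for a free pair.

For a checked pair, observing $Z$ raises the precision to $t+a$ and determines $\eta$. Observing $Z'$ then adds $D/(1+\eta^2)$. The posterior variance is therefore
$$\Big(t+a+\frac D{1+\alpha^2(\bar Z-\bar Y_{ik})^2}\Big)^{-1},\tag{8}$$
which increases with $|\bar Z-\bar Y_{ik}|$. Given $X_i$, this difference is Gaussian with variance $1/t+1/a$, and the submission affects only its mean. Among intervals of a given length, the one centered at a Gaussian's mean has the most mass. Hence $|\bar Z-\bar Y_{ik}|$ stochastically dominates $\sqrt{1/t+1/a}\,|\xi|$, and the expectation of (8) is at least $R(t)$. $\square$

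**Lemma 4.** *For every pair with finite cost, $R(t)+ct$ is minimized at $t=n^\star_{ik}$. For a checked pair, also $R(a)\le2ca+1/T$.*

*Proof.* For a solo pair the minimizer is $\nu$. For a free pair we have $z\ge\nu$. This follows from Lemma 1(b) in the leverage branch, and from $z\ge\max_j\nu_{jk}$ in the fallback branch. The derivative $c-(t+z)^{-2}$ is then nonnegative, so $0$ is a minimizer.

For a checked pair, put $b=\alpha^2\xi^2$. Then
$$\Pi(t)=t+a+\frac{Dt}{(1+b/a)t+b},\qquad\Pi'(t)=1+\frac{Db}{\big((1+b/a)t+b\big)^2}.$$
Thus $\Pi$ is positive and concave, so $1/\Pi$ and $R$ are convex. The bounds $\Pi\ge a$ and $0<\Pi'\le1+D/(4t)$ allow differentiation under the expectation.

At $t=a$, using $U=T+4b$ and $a+2b=(U-D)/2$, we get
$$\frac1{\Pi(a)}=\frac{U-D}{2aU},\qquad\frac{\Pi'(a)}{\Pi(a)^2}=\frac{(U-D)^2+D(U-T)}{4a^2U^2}=\frac{U^2-DU-2aD}{4a^2U^2}.$$
Taking expectations gives
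$$R(a)=\frac1{2a}\mathbb E\Big[1-\frac DU\Big],\qquad-R'(a)=\frac1{4a^2}\mathbb E\Big[1-\frac DU-\frac{2aD}{U^2}\Big]=g(\alpha)=c.\tag{9}$$
So $a$ is a stationary point of the convex function $R(t)+ct$, and hence a minimizer. Subtracting $2a$ times the second equation from the first leaves
$$R(a)-2ac=D\,\mathbb E[U^{-2}]\le\frac D{T^2}\le\frac1T.\qquad\square$$

*Proof of NIC.* Let $p^\star_{ik}=R_{ik}(n^\star_{ik})+c_{ik}n^\star_{ik}$. By Lemma 3(a), $p_i(\mathrm{CBL},s^\star)=\sum_kp^\star_{ik}$.

Consider any pure deviation under $\pi_\varepsilon$. By Lemma 3(b), its error plus cost on coordinate $k$ is at least $R(r_{ik}+\varepsilon)+cr_{ik}$. If $c<\infty$, Lemma 4 bounds this below by $p^\star_{ik}-c\varepsilon$. If $c=\infty$, the pair is free and the expression is infinite unless $r_{ik}=0$. It is then at least $1/(z+\varepsilon)$, while $p^\star_{ik}=1/z$.

These bounds do not depend on the deviation, so they also hold for mixed deviations. Summing over $k$ and letting $\varepsilon\to0$ shows that every deviation has penalty at least $\sum_kp^\star_{ik}$. $\square$

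### C.3 CBL is individually rational

Working alone and ignoring $I_i$ is an available deviation, so NIC implies IR.

### C.4 CBL is efficient

**The leverage branch.** Every pair satisfies $p^\star_{ik}\le8q_{ik}(n)$:

- For a solo pair, $p^\star_{ik}=2\sqrt c$, and Lemma 1(a) applies.
- For a free pair, $p^\star_{ik}=1/z\le1/T\le2/N$.
- For a checked pair, $ca=\max\{cn_{ik},1/T\}$. Lemmas 4 and 1(a) give
$$p^\star_{ik}\le\frac1T+3ca\le\frac4T+3cn_{ik}\le\frac8N+3cn_{ik}.$$

Summing over $k$ completes the proof of Theorem 2. Taking $n=n^{\rm OPT}$, summing over $i$ and using Fact 1 gives $P\le8\,\mathrm{OPT}$.

**The fallback branch.** A solo pair has penalty $2\min_j\sqrt{c_{jk}}$. A free pair has penalty $1/z\le\min_j\sqrt{c_{jk}}$. By Fact 1,
$$P\le2m\sum_k\min_j\sqrt{c_{jk}}\le\sqrt m\cdot\mathrm{OPT}.$$

Since $8\le\sqrt m$ for $m\ge64$, parts 1–3 of Theorem 1 follow. The changed mechanism agrees with CBL for $m\ge64$. For $m<64$ it takes the fallback branch, which is NIC and IR and has ratio at most $\sqrt m<8$. This proves Theorem 1. $\square$

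## D Proof of Proposition 1

Drop the coordinate index, so that $\nu=(20,15)$ and $N=n_1+n_2$. Agent 1's constraint reads $n_1\le40-400/N$. Therefore
$$Q(n)=\frac2N+\frac N{225}-\frac{7n_1}{3600}\ge\frac{25}{9N}+\frac N{225}-\frac7{90}\ge\frac{13}{90}.$$
Equality holds only at $n=(24,1)$, which is feasible. So $n^{\rm OPT}=(24,1)$, and Fact 1 together with honest pooling gives $\mathrm{OPT}=13/90$.

For $d=1$, condition (3) is the feasibility constraint, so CBL takes the leverage branch. Agent 1 enters $V$ in any order of execution, because $4\cdot24/400>2/20$. Once she has entered, agent 2 either is already in $V$ or has $4q_2(\tilde n)>4/21>2/15$, and so enters too. Both pairs are solo, and
$$P=\frac2{20}+\frac2{15}=\frac7{30}=\frac{21}{13}\,\mathrm{OPT}.\qquad\square$$
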